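# Crumpled-to-flat transition of quenched disordered membranes in two dimensions: a stable fixed point for all $d\ge3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the crumpling transition of $D$-dimensional polymerized membranes with quenched elastic disorder, embedded in $d$ dimensions. Near $D=4$, a stable disordered fixed point is known only in two windows of $d$, both of which exclude $d=3$. We give the bending rigidity a variable range, which yields a small parameter directly at $D=2$, and derive the two-loop renormalization group equations for any $D$. At $D=2$ we solve the fixed-point problem analytically. There is exactly one stable physical fixed point for every integer $d\geq3$. It is disordered for $d\le46$ and pure for $d\ge47$. This gives a disorder-induced universality class at $(D,d)=(2,3)$, whose exponent $\nu$ we compute to two loops. The expansion is controlled for long-range rigidity and does not settle the short-range limit.

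## I. Introduction

Quenched randomness can make a fluctuation-induced first order transition continuous, by creating a stable fixed point where the pure system has none [1,2]. Phantom polymerized membranes are a natural place to look for this mechanism. Near $D=4$, the pure crumpling transition loses its stable fixed point when $d$ falls below $218.2$ [3,4]. For $D=2$, $d=3$, simulations [5] and the nonperturbative renormalization group (RG) [6] favour a first order transition.

The rounding theorem of Aizenman and Wehr [7] does not apply directly to membranes. It requires boundary conditions to have only a surface effect, whereas fixing the boundary of a membrane strains its bulk. Its extension to gradient fields [8] covers a special class of scalar models.

The closest work is that of Delzescaux, Mouhanna and Tissier [9]. They derived the two-loop flow with random stress near $D=4$ and solved it numerically. At leading order they found a stable disordered fixed point for

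$$5.56<d<14.69\qquad\text{and}\qquad 74.00<d<218.29,$$

and suggested that it might reach $(D,d)=(2,3)$. The later work on disordered membranes that we know of concerns the flat phase and its wrinkling transition [10,11].

An expansion around $D=4$ changes two things at once: the scaling dimension of the elastic couplings and their tensor algebra. Here we separate them, using the long-range expansion of Fisher, Ma and Nickel [12], which has also been applied to disordered magnets [13]. We obtain two-loop equations for a family of models containing that of [9]. We then prove that at $D=2$ the disordered fixed point is stable in a single window, which includes $d=3$ and extends to the value of $d$ where the pure fixed point takes over.

## II. Pure membranes with rigidity of variable range

Let $\mathbf R(\mathbf x)\in\mathbb R^d$, with $\mathbf x\in\mathbb R^D$, and let $g_{\alpha\beta}=\partial_\alpha\mathbf R\cdot\partial_\beta\mathbf R$. We take

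$$S=\int d^Dx\,\Big\{\tfrac12\partial_\alpha\mathbf R\cdot(-\partial^2)^{\sigma/2}\partial_\alpha\mathbf R+\frac r2g_{\alpha\alpha}+\frac\lambda8g_{\alpha\alpha}^2+\frac\mu4g_{\alpha\beta}^2\Big\}.\tag{1}$$

For $\sigma=2$ this is the action of [3]. For $\sigma<2$ the first term is an aligning interaction between tangent vectors that decays as $|\mathbf x|^{-D-\sigma}$. The symmetries are the same in both cases.

The Lamé coefficients have dimension

$$\epsilon=2\sigma-D .$$

Perturbation theory at $D=2$ is therefore controlled for $\sigma$ slightly above $1$. There, $\partial\mathbf R$ has dimension close to $1/2$. The local bending term and the sextic terms have dimension close to $3$ and are irrelevant. The nonlocal term is not renormalized, because counterterms are local.

## III. Quenched elastic disorder

As in [9,14], we add $-\frac12\int\xi_{\alpha\beta}g_{\alpha\beta}$, where $\xi$ is a centred Gaussian stress with covariance

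$$\big[\Delta_\lambda\delta_{\alpha\beta}\delta_{\gamma\eta}+\Delta_\mu(\delta_{\alpha\gamma}\delta_{\beta\eta}+\delta_{\alpha\eta}\delta_{\beta\gamma})\big]\,\delta^{(D)}(\mathbf x-\mathbf y).$$

After the replica average, the interaction is

$$\mathcal V=\tfrac18\hat\lambda^{AB}g^A_{\alpha\alpha}g^B_{\beta\beta}+\tfrac14\hat\mu^{AB}g^A_{\alpha\beta}g^B_{\alpha\beta},\tag{2}$$

with $\hat\lambda^{AB}=\lambda\delta^{AB}-\Delta_\lambda$ and $\hat\mu^{AB}=\mu\delta^{AB}-\Delta_\mu$. The number of replicas is sent to zero. We use the couplings $\mathbf g=(b,\mu,p,q)$, where

$$b=\tfrac D2\lambda+\mu,\qquad p=\tfrac D2\Delta_\lambda+\Delta_\mu,\qquad q=\Delta_\mu .$$

Mechanical stability and positivity of the variances define the *physical domain* $b,\mu>0$, $p,q\ge0$.

With $t=\ln k$, where $k$ is the running scale, the flow is

$$\partial_t\mathbf g=-\epsilon\mathbf g+Q(\mathbf g)+T(\mathbf g)+O(\mathbf g^4),\qquad \partial_tr=(-\sigma+\gamma_1+\gamma_2+\dots)\,r.\tag{3}$$

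The one-loop terms $Q,\gamma_1$ and the two-loop terms $T,\gamma_2$ are derived for all $D$ in the Appendix. A fixed point is *stable* if all eigenvalues of the linearized flow of $\mathbf g$ have positive real part.

## IV. Crumpled-to-flat transition in two dimensions

At $D=2$, with a factor $1/8\pi$ absorbed in the couplings,

$$\begin{aligned}
Q_b&=(2d+6)b^2+12b\mu+4\mu^2-b(8p+12q)-4\mu(p+2q),\\
Q_\mu&=(d+4)\mu^2+6b\mu+b^2-\mu(6p+8q)-2b(p+2q),\\
Q_p&=p\,[(4d+4)b+8\mu]-6p^2-12pq-4q^2,\\
Q_q&=2q(d\mu+b)-p^2-6pq-4q^2 .
\end{aligned}\tag{4}$$

Let $x_1\simeq0.23146$ be the root in $(0,\frac12)$ of $P(x)=-x^3+3x^2+8x-2$, and define

$$d_0(x)=\frac{4+8x-x^3}{x(1-2x)},\qquad d_{c1}=d_0(x_1)\simeq46.97 .$$

**Theorem.** *Consider the one-loop flow at $D=2$, with $\epsilon>0$ and real $d\ge3$, in the physical domain.*

1. *For $3\le d<d_{c1}$, there is exactly one disordered fixed point, $\mathrm{FP}_D$, and it is stable. No pure fixed point is stable.*
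2. *For $d>d_{c1}$, there is no disordered fixed point, and exactly one pure fixed point is stable.*

To prove this we use the ratios and abbreviations

$$x=\frac b\mu,\quad s=\frac{p+2q}\mu,\quad y=\frac pq,\qquad \rho=2(1+x)(2-x),\quad\phi=\frac2y+\frac2{y+2}.$$

By (4), the logarithms of $b/\mu$, $p/\mu$ and $q/\mu$ have $t$-derivatives $\mu U$, $\mu V$ and $\mu W$, where

$$\begin{aligned}
U&=d(2x-1)+8+4/x-x^2-s\rho/x,\\
V&=d(4x-1)+4-2x-x^2+s(2x-\phi),\\
W&=d-(x+2)^2-s(y-2-2x).
\end{aligned}\tag{5}$$

A stationary point of the ratios gives a physical fixed point, with $\mu^*=\epsilon/e$, if and only if $e\equiv Q_\mu/\mu^2>0$. One stability eigenvalue is then $\epsilon$, and the other three come from the flow of the ratios.

We shall also use the identity

$$K\equiv x\,\partial_xU=V-U+\rho+s(\phi-2+2x).\tag{6}$$

### A. Disorder-free case

At $s=0$ one has $e>0$, and $U=0$ reads $d=d_0(x)$. The three remaining eigenvalues are $\mu^*K$, $\mu^*V$ and $\mu^*W$. The last two belong to the disorder directions.

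If $x\ge\frac12$, then $d(2x-1)=x^2-8-4/x$ forces $x>2$ and $d<x$. Hence $K=2dx-4/x-2x^2<0$, and the fixed point is unstable.

If $x<\frac12$, then $d_0(x)>32$, so $W>0$. In particular, **the pure membrane has no stable physical fixed point at $d=3$**. Substituting $d=d_0(x)$ gives

$$x(1-2x)V=2(1+x)P(x),\qquad K=V+\rho .$$

Stability in all four directions is thus equivalent to $x>x_1$. On $(x_1,\frac12)$ we have $d_0'=K/[x(1-2x)]>0$, so $d_0$ increases from $d_{c1}$ to infinity. This proves the statements about pure fixed points.

### B. Disordered case

#### 1. One-loop order

By (4), a fixed point has $p=0$ if and only if $q=0$. We therefore solve $U=V=W=0$ with $x,s,y>0$.

**Step 1: reduction to a plane curve.** Put

$$Y=y-2-\phi,\qquad N=x^3+2x^2+2,\qquad L=x(1-2x)y+4(1+x^3).$$

The combinations $V-W-2U$ and $U+(1-2x)W$ do not contain $d$. They vanish when

$$s\,(2\rho+xY)=\rho\,(x+2),\qquad sL=2(1+x)N.\tag{7}$$

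In particular $L>0$. Eliminating $s$ gives

$$F(x,y)\equiv P(x)\,y+4+12x-4x^2-6x^3-N\phi=0.\tag{8}$$

The remaining equation, $W=0$, becomes

$$d=3+\frac{(4+5x+6x^2-x^3)\,y-4(1+3x^2+4x^3)}{L}.\tag{9}$$

**Step 2: every solution with $d\ge3$ has $x<\frac14$ and $y>\frac78$.** Suppose first that $x\ge2$. Then $U=0$ gives

$$0\le2(1+x)(x-2)s=x^3-8x-4-dx(2x-1)<x^2(x-d).$$

Hence $x>d$ and $2(1+x)s<x^2$. But then $W=0$ gives $sy=d-(x+2)^2+2(1+x)s<0$, a contradiction.

For $x<2$, Eq. (9) gives

$$y\ge\frac{4(1+3x^2+4x^3)}{4+5x+6x^2-x^3}>\frac78 .\tag{10}$$

The last inequality is $4-35x+54x^2+135x^3>0$. This cubic is convex for $x>0$, and its tangent at $x=0.19$ is positive there.

For $\frac14\le x<2$ we have $P>0$, so $F$ increases with $y$. Also $\phi<3$ for $y\ge\frac78$.

- On $[\frac14,\frac34]$, we get $F>-\frac{79}8x^3-\frac{59}8x^2+19x-\frac{15}4$. This bound is concave and positive at both ends.
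- On $[\frac34,2)$, Eq. (10) implies $y>2x$, because $4-8x+2x^2+4x^3+2x^4>0$ there. Then $\phi<2/x$, and $F>2x^2(5-x^2)+4(x+1-1/x)>0$.

Both cases contradict (8), so $x<\frac14$.

Conversely, fix $y\ge\frac78$. Then $F(0,y)=-2(y-2+\phi)<0$ and $F(\frac14,y)>0$. On $[0,\frac14]$,

$$\partial_xF=y(8+6x-3x^2)+12-8x-18x^2-\phi\,(4x+3x^2)>0 .$$

So (8) has a unique root $x(y)\in(0,\frac14)$, which is smooth in $y$. Equations (7) and (9) then give $s(y)>0$ and $d(y)$. This curve contains all solutions with $d\ge3$.

**Step 3: bounds on the curve.** In Steps 3 and 4 we assume $d\ge3$. Write

$$\theta=\frac y{y+2},\quad u=1-\theta,\quad\chi=-y\phi'=\frac2y+\theta u,\quad w=4+2x-2s,\quad j=4d+2\ge14 .$$

We have $\rho>4$ and $x/\rho<\frac2{35}$. The function $Y(y)$ is increasing, exceeds $-\frac{33}8$, and vanishes between $y=3$ and $y=3.1$. Equations (6) and (7) give

$$s=\frac{x+2}{2+xY/\rho},\qquad K=\rho+s(\phi-2+2x).$$

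There are two cases.

- If $Y\ge0$, then $y>3$, $s\le1+x/2$, $0<w<\frac92$, $\chi<y$ and $K>2+3x-x^2$.
- If $Y<0$, then $\phi>1$, $\frac7{23}<\theta<0.61$, $1+x/2<s<1.3$, $0<w<\frac94$, $\chi<3y$ and $K>2.7$.

In both cases,

$$\max\{2s,\,2+2x\}<K<\tfrac32\rho,\qquad\theta j>w,\qquad w(y+\chi)<9y.\tag{11}$$

Moreover,

$$e=d+4+6x+x^2-s(4+2\theta+2x)$$

exceeds $1+x$ in the first case and $7-1.3\times5.22>0$ in the second. Each solution is therefore a physical fixed point.

**Step 4: stability.** The variables $(\ln x,\ln s,\ln y)$ flow with velocity $\mu\,(U,\ \theta V+uW,\ V-W)$. Up to the factor $\mu^*$ and a diagonal similarity transformation, the Jacobian is

$$\mathcal J=\begin{pmatrix}K&-s\rho&0\\ \theta j-w&sa&s\theta(\chi-2)\\ j&sY&s(y+\chi)\end{pmatrix},\qquad a=2x-2+2u+u^2 .$$

Its lower right block has trace $s\tau$ and determinant $s^2\delta$, where

$$\tau=y+\frac2y+3u-2+2x>\frac34y,\qquad\delta=2x(y+\chi)+\frac4y-4-4\theta^2>-\frac32y .\tag{12}$$

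The first bound follows from $y/4+8/(y+2)>2$. The second follows from $\theta^2\le y/8$ and $y+4/y\ge4$.

Write the characteristic polynomial as $z^3-I_1z^2+I_2z-I_3$, with

$$\begin{aligned}
I_1&=K+s\tau,\\
I_2&=Ks\tau+s^2\delta+s\rho(\theta j-w),\\
I_3&=s^2\{K\delta+\rho\,[yj-w(y+\chi)]\}.
\end{aligned}\tag{13}$$

By the Routh–Hurwitz criterion, stability is equivalent to $I_1>0$, $I_3>0$ and $I_1I_2>I_3$. The first condition is clear. Equations (11) and (12) give

$$I_3>s^2\rho\,y\,\big(14-9-\tfrac94\big)>0 .$$

For the third condition, set $G=K+s(a+\chi-2)$. Then

$$\frac{I_1I_2-I_3}s=\tau\,[K^2+s(K\tau+s\delta)]+\rho(\theta j-w)\,G-\rho ws\,(2-\chi).\tag{14}$$

Here $K\tau+s\delta>0$, since $K>2s$ and $\delta>-2\tau$.

Next we show that $G>0$. By (7),

$$\frac{(x+2)G}s=x\Big(y+4+\frac2y+3u\Big)+\frac8y+8u-4>x(y+4)+\frac{24}{y+2}-4 .$$

This is positive for $y\le4$. For $y>4$, Eq. (8) and $x<\frac14$ give $x>2(y-2)/(9y+12)$. The right side then exceeds

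$$\frac{2\,[y(y-7)^2-5y+80]}{(9y+12)(y+2)}>0 .$$

Thus (14) is positive if $\chi\ge2$. If $\chi<2$, we use

$$\rho ws\le\tfrac12\rho(2+x)^2<8(1+x)^2<2K^2 .$$

It follows that (14) exceeds

$$K^2(\tau+2\chi-4)>K^2\,\frac{y^3-4y^2+12}{y(y+2)}>0,$$

since the cubic has minimum $68/27$ on $y>0$. Every point of the curve with $d\ge3$ is therefore stable.

**Step 5: counting.** If $d'(y)$ vanished at a point with $d\ge3$, the tangent to the curve would give a null vector of $\mathcal J$. This contradicts $I_3>0$.

By (9) and (10), $d(\frac78)<3$. As $y\to\infty$, Eq. (8) gives $x\to x_1$, and (9) gives $d\to d_{c1}$. So $d(y)$ crosses $3$ exactly once and then increases strictly towards $d_{c1}$. Each value in $[3,d_{c1})$ is taken once, and no larger value is taken. ∎

#### 2. Two-loop order

Higher orders cannot remove these stable fixed points at small $\epsilon$. With $\mathbf g=\epsilon\mathbf v$, the fixed-point equation at any loop order is $-\mathbf v+Q(\mathbf v)+O(\epsilon)=0$. Its linearization is invertible. The solution therefore continues uniquely to all orders in $\epsilon$, and the strict inequalities above persist.

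For $d=3$, Eqs. (7)–(9) give $x=0.21645$ and $y=0.88255$. In units of $\mu$, the fixed point is

$$\mathbf g_0=(0.21645,\ 1,\ 0.37772,\ 0.42799),\qquad Q(\mathbf g_0)=e\,\mathbf g_0,\qquad e=2.1213,$$

as one checks by substitution in (4). Here $(I_1,I_2,I_3)=(10.577,\,42.253,\,52.835)$, so the leading stability eigenvalues are

$$\epsilon,\qquad1.057\,\epsilon,\qquad(1.965\pm1.174\,i)\,\epsilon .$$

The two-loop matrices (A6), evaluated at $\mathbf g_0$, are:

| replica entry | $\Theta^+$ | $\Theta^-$ | $\Xi^+$ | $\Xi^-$ |
|---|---|---|---|---|
| diagonal | 3.9089 | −2.9654 | −3.2581 | 2.3726 |
| off-diagonal | 2.9609 | 1.7217 | −20.4163 | −8.7814 |

They give $T(\mathbf g_0)=(30.40,\,39.32,\,38.48,\,35.08)$ and $\gamma_2(\mathbf g_0)=0.414$. Solving $[\nabla Q(\mathbf g_0)-e]\,\mathbf g_1=T(\mathbf g_0)$ yields

$$\mathbf g^*=\frac\epsilon e\,\mathbf g_0-\frac{\epsilon^2}{e^2}\,\mathbf g_1+O(\epsilon^3),\qquad\mathbf g_1=(26.91,\ 26.69,\ 6.43,\ 25.47).$$

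We now use $1/\nu=\sigma-\gamma_1-\gamma_2$, with $\sigma=1+\epsilon/2$ and $\gamma_1=2(4b+2\mu-p-2q)$. At $(D,d)=(2,3)$ this gives

$$\boxed{\ \nu^{-1}=1-1.039\,\epsilon+46.0\,\epsilon^2+O(\epsilon^3)\ }\tag{15}$$

At small $\epsilon$ this obeys the bound $\nu\ge2/D$ for disordered systems [15]. Because the field is not renormalized, the critical radius of gyration grows as the linear size to the power $\sigma/2$.

The second coefficient in (15) is large. The truncated series is useful only for $\epsilon\lesssim10^{-2}$ and should not be extrapolated to short-range rigidity.

We can also locate the upper edge of the disordered window at this order. It is set by the Harris condition $\nu=2/D$ at the pure fixed point [16]. At $\mathbf g=(x_1,1,0,0)$ and $d=d_{c1}$,

$$e=52.41,\qquad T_b=-1184.7,\qquad T_\mu=-766.9,\qquad\gamma_2=-850.0 .$$

The two conditions are $U=\mu(T_\mu-T_b/x_1)$ and $V=\mu(T_\mu-2\gamma_2)$, with $\mu=\epsilon/e$. Linearizing them in $x$ and $d$ gives

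$$d_{c1}(\epsilon)=46.97-153.4\,\epsilon+O(\epsilon^2).$$

### C. Short-range rigidity

Two statements can be made about the model with $\sigma=2$.

First, consider the fixed-dimension RG [17] at $D=2$, defined at zero momentum in the crumpled phase. At one loop, $\sigma$ enters only through a radial integral common to all diagrams. The flow is therefore (4) with $\epsilon=2$, and the Theorem applies to it unchanged. This approximation predicts a continuous transition at $d=3$, but it has no small parameter.

Second, we can see why $d=3$ is missed near $D=4$. Take $D=4$, $d=3$, and put $S=(p+7q)/\mu$. By (A2), stationarity of the coupling ratios reduces to

$$S=\frac{63+49x+33x^2-x^3}{2(9-x^2)},\qquad\frac{61-y^2}{y+7}=\frac{(x+7)^2}S-2x,$$

$$20(1+x)+\frac{S(y+1)(y+9)(y-7)}{4y(y+7)}=0 .$$

With $y$ the positive root of the second equation, the last expression goes from $-0.18$ at $x=0.65$ to $2.3$ at $x=0.66$. There is thus an invariant ray in the physical domain,

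$$\mathbf g\propto(0.651,\ 1,\ 0.521,\ 0.830).$$

The Jacobian of the ratios there has $(I_1,I_2,I_3)\simeq(63,\,1300,\,8600)$, so the ray is attractive. However, $e\simeq-8.3$ is negative, so the ray carries no perturbative fixed point for $\epsilon>0$.

An open set of bare couplings therefore flows to strong coupling with positive elastic moduli. For these couplings, the one-loop flow does not show the mechanical instability that signals a fluctuation-induced first order transition. An attractive disordered ray exists at $d=3$ for both $D=4$ and $D=2$, and the two cases differ in the sign of $e$.

## V. Conclusion

We have extended the two-loop RG equations of disordered membranes from the point $D=4$ to the line $D=2\sigma$, and solved the fixed-point problem analytically at $D=2$. The ranges of $d\geq3$ without a stable fixed point, found near four dimensions [9], are absent at $D=2$. In particular, random stress produces a continuous crumpling transition at $(D,d)=(2,3)$ for an open set of bare couplings.

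This conclusion holds to all orders in $\epsilon=2\sigma-2$. We have not shown that the fixed point survives up to the crossover to short-range rigidity [18], and the size of the two-loop term indicates that this will need a nonperturbative method. Such a study can now start from a known stable solution in the physical dimensions and follow it in the single parameter $\sigma$.

## Appendix: Renormalization group equations at two-loop order

**Notation.** Products of replica matrices are entrywise, except that $\star$ denotes the matrix product. A bar denotes the diagonal entry, so that $\bar\mu=\mu-\Delta_\mu$. For $X^{AB}=X_c\delta^{AB}+X_o$ and zero replicas,

$$(X\star X')_c=X_cX'_c,\qquad(X\star X')_o=X_cX'_o+X_oX'_c .$$

We set $\hat b=\frac D2\hat\lambda+\hat\mu$, $\ell=\hat\lambda+\hat\mu$ and $E=\hat\lambda+2\hat\mu$.

For a unit vector $n$ and a tensor $X=X_Lnn+X_T(1-nn)$, let

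$$X^+=X_L+(D-1)X_T,\qquad X^-=X_L-X_T .$$

Angle brackets denote the average over $n$. Finally,

$$\Omega_D=\frac{2}{(4\pi)^{D/2}\Gamma(D/2)},\qquad c=\frac{2\Omega_D}{D(D+2)},$$

and $c$ is absorbed in the couplings at the end.

**One loop.** We expand around constant $d\times D$ tangent matrices $\mathsf t^A$. A fluctuation of $\partial\mathbf R$ with momentum $ln$ has inverse propagator $l^\sigma+M(n)$, where $M$ is the Hessian of $\mathcal V$ contracted with $nn$. It has the form

$$\delta^{AB}\,1_d\sum_C\operatorname{tr}(\Theta^{AC}g^C)+\mathsf t^A\,\Xi^{AB}\,(\mathsf t^B)^{\mathsf T},\tag{A1}$$

with $(\Theta_L,\Theta_T,\Xi_L,\Xi_T)=(E/2,\ \hat\lambda/2,\ E,\ \hat\mu)$.

Write $g^A=f^A1+h^A$ with $h^A$ traceless, so that $\mathcal V=\frac14[D\hat b^{AB}f^Af^B+\hat\mu^{AB}\operatorname{tr}h^Ah^B]$. The required averages are

$$\langle h_{nn}h'_{nn}\rangle=\frac{2\operatorname{tr}hh'}{D(D+2)},\qquad\langle(hh')_{nn}\rangle=\frac{\operatorname{tr}hh'}D .$$

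For any $\Sigma$ of the form (A1), they show that $\frac{\Omega_D}{4c}\langle\operatorname{tr}M\Sigma\rangle$ has the same form as $\mathcal V$, with $\hat b$ and $\hat\mu$ replaced by

$$\begin{aligned}
\mathcal B_b[\Sigma]&=\tfrac{D+2}2\big[d\,\hat b\star\Theta^++\hat b\,\bar\Xi^++(\bar\ell+D\bar\mu)\Theta^++E\,\Xi_L+(D-1)\hat\mu\,\Xi_T\big],\\
\mathcal B_\mu[\Sigma]&=d\,\hat\mu\star\Theta^-+\hat\mu\,\bar\Xi^-+\bar\ell\,\Theta^-+\ell\,\Xi^-+\tfrac{D+2}2\big[(\ell+D\hat\mu)\Xi_T+\hat\mu\,\Xi^-\big].
\end{aligned}\tag{A2}$$

The quartic part of $\frac12\operatorname{Tr}\ln(l^\sigma+M)$ is $-\frac14\int_l l^{-2\sigma}\operatorname{tr}M^2$. Hence $Q=\mathcal B[M]$. The $X_c$ parts of (A2) are the flows of $b$ and $\mu$, and the parts $-X_o$ are the flows of $p$ and $q$. At $D=2$ this is Eq. (4).

**Two loops.** We cut off each doubled propagator below the scale $k$ and drop scaleless tadpoles. Apart from a product of one-loop integrals, the only quartic term is the sunset with one insertion of $M$,

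$$\frac14\int\frac{\mathcal V'''\,M(n_1)\,\mathcal V'''}{l_1^{2\sigma}\,l_2^\sigma\,l_3^\sigma},\qquad l_1n_1+l_2n_2+l_3n_3=0 .$$

Its inner bubble is

$$\int_{l_2}\frac{n_{2\alpha}n_{2\beta}n_{3\gamma}n_{3\eta}}{l_2^\sigma l_3^\sigma}=l_1^{-\epsilon}\Big[\frac{\Omega_D}\epsilon\langle n_\alpha n_\beta n_\gamma n_\eta\rangle+c\,\Pi_{\alpha\beta\gamma\eta}(n_1)+O(\epsilon)\Big].$$

To find $\Pi$, define

$$\begin{aligned}
\mathsf A&=\delta_{\alpha\beta}\delta_{\gamma\eta}+\delta_{\alpha\gamma}\delta_{\beta\eta}+\delta_{\alpha\eta}\delta_{\beta\gamma},\\
\mathsf B&=n_\alpha n_\beta\delta_{\gamma\eta}+\delta_{\alpha\beta}n_\gamma n_\eta,\\
\mathsf C&=n_\alpha n_\gamma\delta_{\beta\eta}+n_\alpha n_\eta\delta_{\beta\gamma}+n_\beta n_\gamma\delta_{\alpha\eta}+n_\beta n_\eta\delta_{\alpha\gamma}.
\end{aligned}$$

With one Feynman parameter, the bubble at $l_1=1$ equals

$$\int_0^1\frac{dz\,[z(1-z)]^{(\sigma-\epsilon)/2}}{(4\pi)^{D/2}\,\Gamma(1+\frac\sigma2)^2}\Big[\frac{\Gamma(\frac\epsilon2)}4\mathsf A+\frac{\Gamma(1+\frac\epsilon2)}2\Big(\frac z{1-z}\mathsf B-\mathsf C\Big)+\Gamma(2+\tfrac\epsilon2)\,nnnn\Big].$$

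Expanding at fixed $D$ gives

$$\Pi=\frac\psi2\mathsf A+\frac{D+4}{2D}\mathsf B-\frac12\mathsf C+nnnn,\qquad\psi=\frac{\Psi(1)+\Psi(2+\frac D2)}2-\Psi\big(1+\tfrac D4\big),\tag{A3}$$

where $\Psi$ is the digamma function. Thus $\psi=2\ln2-\frac54$ at $D=2$, and $\psi=-\frac1{12}$ at $D=4$.

Let $\Sigma(n_1)$ be the two cubic vertices contracted with $\Pi$, and set $T=-\mathcal B[\Sigma]$. The Hessian of $\operatorname{tr}M^2$ consists of the terms $\mathcal V''''M$ and $\mathcal V'''\mathcal V'''$, which are the double-pole residues of the two diagrams. In terms of the dimensionless bare couplings $\mathbf g_B\propto k^{-\epsilon}$, one therefore has

$$\mathbf g=\mathbf g_B-\frac Q\epsilon+\frac{Q\cdot\nabla Q}{2\epsilon^2}-\frac T{2\epsilon}.\tag{A4}$$

Differentiating with respect to $\ln k$ gives (3).

It remains to compute $\Sigma$. For legs $(A,i,n_1)$, $(B,j,n_2)$ and $(C,m,n_3)$, the cubic vertex is

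$$\delta^{BC}\delta_{jm}\,(\mathsf t^Av_1^{AB})_i+\text{cyclic},\qquad v_1=\hat\lambda\,n_1(n_2\!\cdot\!n_3)+\hat\mu\,[n_2(n_1\!\cdot\!n_3)+n_3(n_1\!\cdot\!n_2)].$$

Contracting legs 2 and 3 gives the form (A1), with

$$\Theta=2[v_2v_2],\qquad\Xi=d\,[v_1\star v_1]+4[v_1\bar v_2]+2[v_2v_3].\tag{A5}$$

The square brackets denote tensor products in which $n_2n_2n_3n_3$ is replaced by $\Pi$. Define

$$c_1=\tfrac32\psi+\tfrac4D,\quad c_2=\tfrac{\psi-1}2,\quad c_3=\tfrac{\psi+1}2+\tfrac2D,\quad c_4=\tfrac{D^2-1}2\psi,\quad c_5=(D-1)c_2 .$$

Then

$$\begin{aligned}
\Theta_L&=2\,(c_1E^2+2c_5E\hat\mu+c_4\hat\mu^2),\\
\Theta_T&=2c_3(\hat\lambda^2+\hat\mu^2)+4c_2\hat\lambda\hat\mu,\\
\Xi_L&=d\,(c_1E\star E+2c_5E\star\hat\lambda+c_4\hat\lambda\star\hat\lambda)+4\,[c_1E\bar E+c_5(E\bar\mu+\hat\lambda\bar E)+c_4\hat\lambda\bar\mu]+\Theta_L,\\
\Xi_T&=(c_2+c_3)(2d\,\hat\mu\star\hat\mu+4\hat\mu\bar\ell)+2c_2(\hat\lambda^2+\hat\mu^2)+4c_3\hat\lambda\hat\mu .
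\end{aligned}\tag{A6}$$

The tension enters through $M\to M+r$. The terms linear in $r$ give

$$\gamma_1=\tfrac{D+2}2\,(d\,b+\bar\ell+D\bar\mu),\qquad\gamma_2=-\tfrac{D+2}4\,(d\,\Theta_c^++\bar\Xi^+).\tag{A7}$$

**Comparison at $D=4$.** The one-loop terms coincide with those of [9]. At two loops, the scheme of [9] also expands the tensor algebra in $4-D$. With $Q'=\partial_DQ$, taken in the Lamé variables, this is the change of couplings $\mathbf g\to\mathbf g-Q'$. Together with the corresponding rescaling of $r$, it gives

$$T\to T+Q'\!\cdot\!\nabla Q-Q\!\cdot\!\nabla Q',\qquad\gamma_2\to\gamma_2+\gamma_1(Q')-(\partial_D\gamma_1)(Q).$$

We have compared the following six coefficients, and each total agrees with the appendix of [9].

| flow | monomial | from (A6) | scheme change | total |
|---|---|---|---|---|
| $\mu$ | $\lambda^3$ | $3d+\frac{43}{12}$ | $5d+1$ | $\frac{55+96d}{12}$ |
| $\mu$ | $\lambda^2\mu$ | $\frac{218d+133}{12}$ | $21d+13$ | $\frac{289+470d}{12}$ |
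| $\mu$ | $\mu^3$ | $\frac{415-200d}{12}$ | $5-d$ | $\frac{475-212d}{12}$ |
| $\lambda$ | $\lambda^3$ | $\frac73-\frac{21}2d$ | $-d-11$ | $-\frac{52+69d}6$ |
| $\Delta_\mu$ | $\lambda\Delta_\lambda^2$ | $-6d-\frac{19}6$ | $-10d-2$ | $-\frac{62+192d}{12}$ |
| $r$ | $r\lambda^2$ | $\frac{27}4(1-d)$ | $-\frac{15}2d-6$ | $\frac34(1-19d)$ |
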